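\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\bar\nabla}
\newcommand{\T}{\nabla^{\top}}
\newcommand{\Div}{\overline{\mathrm{div}}\,}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{A short proof of the interior gradient estimate for Killing graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the interior gradient estimate of
Dajczer, de Lira and Ripoll \cite{DLR} for Killing graphs of prescribed mean
curvature. It consists in maximizing the logarithm of the slope times a function
that is affine in the height. No exponential cutoff is used and no constant has to
be tuned. The resulting bound is explicit in the height.
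\end{abstract}

\section{Introduction}

The mean curvature equation is uniformly elliptic only where the gradient of the
solution is bounded. Much of its existence theory therefore rests on estimating the
gradient by the height. For Euclidean minimal graphs of any dimension this was done
by Bombieri, De Giorgi and Miranda \cite{BDM}, and a proof by the maximum principle
was later found by Korevaar \cite{K}. Dajczer, de Lira and Ripoll
\cite[Theorem 1]{DLR} obtained the estimate for Killing graphs of prescribed mean
curvature. The purpose of this paper is to give a simpler proof of their theorem.

The proof in \cite{DLR} is a computation in coordinates that takes several pages.
The shortest earlier arguments that we know are those of Eichmair
\cite[Lemma 2.1]{Ei} for Riemannian products (see also Spruck \cite{S}) and of
Dajczer and de Lira \cite[Theorem 2]{DL} for Killing graphs of constant mean
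curvature. Both quote the Jacobi equation for $1/w$, where $w$ is the slope defined
below, and maximize $(e^{K\phi}-1)w$ for Korevaar's function $\phi$. They then
expand the tangential gradient of $\phi$ in terms of the gradient of the solution,
bound it from below when $w$ exceeds a threshold, and choose $K$ large enough to
reach a contradiction.

We maximize $\phi\log w$ instead, which removes the exponential cutoff and the
parameter $K$. At the maximum the tangential gradient of $\phi$ is
$O(1/\sqrt{\log w})$. Since $\phi$ has derivative one along the Killing field, this
bounds $w$ at once, with no expansion. The differential inequality that we need is
proved in a few lines, by taking the divergence of a first order identity.

The ingredients have the following origins. The function $\phi$ and the use of the
maximum principle come from \cite{K}. The logarithm of the gradient appears in a
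test function of Wang \cite{W}, who multiplies it by a spatial cutoff and by a
separate function of the height, and obtains a Euclidean estimate from a two-sided
height bound. The inequality for $\log w$ goes back to \cite{BDM} in Euclidean
space, and in general it is a consequence of the Jacobi equation \cite{FR}. Our
derivation of it is a standard computation for foliations of codimension one; see
\cite{BKO} and \cite{O}.
\vspace{1.5ex}

We now describe the setting, which is that of \cite{DLR}. Let $Y$ be a complete
Killing field without zeros on a Riemannian manifold $\bar M^{n+1}$. Assume that the
distribution $Y^\perp$ is integrable, and let $\Omega$ be a domain in one of its
leaves $M^n$. Pulling back by the flow of $Y$, we work on $\R\times\Omega$, where
$$
Y=\partial/\partial s,\qquad
\<\,,\>=\gamma^{-1}ds^2+\<\,,\>_M,\qquad \gamma=1/|Y|^2,
$$
and $\gamma$ does not depend on $s$. The \emph{Killing graph} of a function $u$ on
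$\Omega$ is the hypersurface $\Sigma=\{s=u(x)\}$. The equation that prescribes its
mean curvature $H(x)$ is (see \cite{DHL})
\begin{equation}\label{pde}
\mathrm{div}\Big(\frac{\nabla u}{w}\Big)-\frac{\gamma}{w}\<\nabla u,\D_YY\>=nH,
\qquad w=\sqrt{\gamma+|\nabla u|^2}.
\end{equation}
Here $\nabla$ and $\mathrm{div}$ refer to $M^n$, while a bar marks the gradient,
connection, divergence and Ricci tensor of the ambient space.

Let $B_r(o)\subset\Omega$ be a geodesic ball whose radius is less than the
injectivity radius of $M^n$ at $o$. The following is Theorem 1 of \cite{DLR}, with
the dependence on $u(o)$ made explicit.

\begin{theorem}\label{main}
Let $H\in C^1(\Omega)$ and let $u\in C^3(B_r(o))$ satisfy (\ref{pde}) and $u<0$.
Then
$$
|\nabla u(o)|\le\exp\big(C(1+|u(o)|)^2\big),
$$
where $C$ depends only on $n$, $r$, the metric of $M^n$ and the function $\gamma$ on
$\bar B_{r/2}(o)$, and a bound for $|H|+|\nabla H|$ on that ball.
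\end{theorem}

For completeness we record the two standard consequences through which the estimate
enters existence proofs.

\begin{theorem}\label{appl}
Assume that $H\in C^{1,\alpha}_{\rm loc}(\Omega)$ with $0<\alpha<1$.
\begin{itemize}
\item[(i)] Any uniformly bounded sequence of $C^2$ solutions of (\ref{pde}) in
$\Omega$ has a subsequence that converges to a solution in $C^2_{\rm loc}(\Omega)$.
\item[(ii)] Let $\Omega$ be relatively compact with boundary $\Gamma\ne\emptyset$.
If the Dirichlet problem for (\ref{pde}) is solvable in
$C^2(\Omega)\cap C^0(\bar\Omega)$ for a dense set of data in $C^0(\Gamma)$, then it
is uniquely solvable in that class for all data in $C^0(\Gamma)$.
\end{itemize}
\end{theorem}

Geometric conditions that guarantee solvability for all $C^{2,\alpha}$ data are
given in \cite{DHL}.

\section{The gradient estimate}

We regard $u$, $w$ and $H$ as functions on $\R\times B_r(o)$ that do not depend on
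$s$. The vector $\D(s-u)=\gamma Y-\nabla u$ has length $w$. Hence its direction $N$
is a unit field on the whole cylinder, normal to $\Sigma$, and
\begin{equation}\label{basic}
wN=\D(s-u),\qquad \<Y,N\>=1/w,\qquad \Div N=-nH.
\end{equation}
The last equation restates (\ref{pde}). Indeed, $\gamma Y/w$ is divergence free, and
the left side of (\ref{pde}) is $\Div(\nabla u/w)$.

Set $v=\log w$. We write $\T$ for the part of the ambient gradient orthogonal to
$N$, and $\Delta$ for the Laplacian of $\Sigma$.
\vspace{1.5ex}

\noindent\emph{Proof of Theorem \ref{main}:}
Since $wN$ is a gradient, every vector $X$ satisfies
$\<\D_N(wN),X\>=\<\D_X(wN),N\>=X(w)$. Taking $X\perp N$ gives
$$
\T v=\D_NN .
$$
We take the ambient divergence of this identity at a point of $\Sigma$. On the left
we get $\Delta v+\<\D_N\T v,N\>=\Delta v-|\T v|^2$. On the right, commuting two
covariant derivatives, we get
$$
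\D_b(N^a\D_aN^b)=\D_bN^a\,\D_aN^b+N(\Div N)+\Ric(N,N).
$$
The first term is the trace of the square of the map $X\mapsto\D_XN$. It is
nonnegative, because this map takes values in $T\Sigma$ and is self-adjoint there.
Thus
\begin{equation}\label{ineq}
\Delta v\ge|\T v|^2-nN(H)+\Ric(N,N).
\end{equation}

Now let $u_0=-u(o)>0$ and $m=1+u_0$, let $d$ be the distance to $o$ in $M^n$, and put
$$
\phi=s+2u_0\big(1-4d^2/r^2\big),\qquad S=\Sigma\cap\{\phi\ge0\}.
$$
Since $s<0$ on $\Sigma$, the set $S$ lies over $\bar B_{r/2}(o)$ and is compact, and
$\phi\le2u_0$ on $S$. At the point of $\Sigma$ over $o$ we have $\phi=u_0$.

Below, $C$ denotes various constants with the dependence allowed in the statement.
The norms of $Y$, of $\Ric$, and of the ambient gradients and Hessians of $s$ and
$d^2$ do not depend on $s$, so they are at most $C$ over $\bar B_{r/2}(o)$. From
(\ref{ineq}) and $\Delta\phi=\mathrm{tr}_\Sigma\D^2\phi+nH\<N,\D\phi\>$ we obtain
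\begin{equation}\label{bounds}
\Delta v\ge|\T v|^2-C,\qquad \phi+|\D\phi|+|\Delta\phi|\le Cm
\qquad\mbox{on } S.
\end{equation}

As $|\nabla u|\le e^v$, it suffices to prove that $v(o)\le Cm^2$, and we may assume
that $v(o)\ge8$. Let $p$ be a maximum point of $\phi v$ on $S$. Then
$\phi(p)v(p)\ge u_0v(o)>0$. Hence $\phi(p)>0$, so that $p$ is interior to $S$, and
$v(p)\ge v(o)/2\ge4$. At $p$ we have $\phi\T v=-v\T\phi$, and (\ref{bounds}) gives
\begin{align*}
0\ge\phi\,\Delta(\phi v)
&=\phi^2\Delta v+2\phi\<\T\phi,\T v\>+\phi v\Delta\phi\\
&\ge(v^2-2v)|\T\phi|^2-Cm^2v .
\end{align*}
Since $v^2-2v\ge v^2/2$, it follows that $|\T\phi|\le Cm/\sqrt v$ at $p$. Finally,
$\<Y,N\>=e^{-v}\le1/\sqrt v$ there, and so
$$
1=\frac{\partial\phi}{\partial s}
=\<Y,\T\phi\>+\<Y,N\>\<N,\D\phi\>\le\frac{Cm}{\sqrt{v(p)}} .
$$
Therefore $v(o)\le2v(p)\le Cm^2$.\qed

\begin{remark}
{\rm The integrability of $Y^\perp$ is not needed. For any metric on
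$\R\times B_r(o)$ that is invariant under translations in $s$, define $w$ and the
unit field $N$ by the first equation in (\ref{basic}). The other two equations hold
because $Y(s-u)=1$ and all translates of $\Sigma$ have mean curvature $H$. The proof
then bounds $w(o)$ without change, and $|\D u|\le w+|\D s|$. For constant $H$, an
estimate in this setting was obtained by Casteras and Ripoll \cite{CR}.}
\end{remark}

\section{The applications}

The deduction of Theorem \ref{appl} from the gradient estimate follows the classical
pattern; see Chapter 16 of \cite{GT} and Section 3 of \cite{DLR}.
\vspace{1.5ex}

\noindent\emph{Proof of Theorem \ref{appl}:}
(i) The solutions are of class $C^3$ by linear elliptic regularity
\cite[Theorem 6.17]{GT}. Subtracting one constant from all of them, we may assume
that they are negative. As $o$ ranges over a compact subset of $\Omega$, the radius
$r$ and the constant $C$ in Theorem \ref{main} can be kept fixed. Hence the gradients
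are uniformly bounded on compact sets, and there (\ref{pde}) is uniformly elliptic
along the sequence. The interior H\"older estimate for the gradient and the Schauder
estimates \cite[Chapters 13 and 6]{GT} then bound the second derivatives in a
H\"older norm on each compact set. The Arzel\`a--Ascoli theorem and a diagonal
argument give the subsequence.

(ii) The difference of two solutions satisfies a linear, locally uniformly elliptic
equation with locally bounded coefficients and no term of order zero. By the strong
maximum principle, any two solutions in $C^2(\Omega)\cap C^0(\bar\Omega)$ satisfy
$$
\max_{\bar\Omega}|u-\tilde u|=\max_\Gamma|u-\tilde u| .
$$
This proves uniqueness. Given $\varphi\in C^0(\Gamma)$, choose solutions $u_k$ whose
boundary values tend uniformly to $\varphi$. By the same equality, the $u_k$ converge
uniformly on $\bar\Omega$ to a continuous function $u$ with $u|_\Gamma=\varphi$. By
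(i), $u$ is a $C^2$ solution in $\Omega$.\qed

\begin{remark}
{\rm The existence theorems in \cite{DLR} are stated for H\"older continuous $H$, a
case that we do not treat. The constant in Theorem \ref{main} cannot be controlled by
a H\"older norm of $H$. To see this, take $M^n=\R^n$, $\gamma=1$, $0<\alpha<1$ and
$0<\epsilon<1/2$, and let $u$ be a function of $t=x_1\in(-1/2,1/2)$ with
$$
\frac{u'}{\sqrt{1+(u')^2}}=1-(\epsilon^2+t^2)^{(1+\alpha)/2}.
$$
Then $nH=-(1+\alpha)\,t\,(\epsilon^2+t^2)^{(\alpha-1)/2}$ is bounded in
$C^{0,\alpha}$ independently of $\epsilon$. The oscillation of $u$ is also bounded,
since $0<u'\le|t|^{-(1+\alpha)/2}$. However, $u'(0)\to\infty$ as $\epsilon\to0$.}
\end{remark}

\end{document}
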